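\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\co{\colon\thinspace}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Poly}{\operatorname{Poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Graphs of groups, residual nilpotence and bi-orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which cyclically pinched one-relator groups are residually torsion-free nilpotent, and which are bi-orderable: both properties hold unless the two pinched words are both proper powers. This follows from a criterion for graphs of groups with isolated nilpotent edge groups, together with Jaikin-Zapirain's theorem on free $\bQ$-groups. The criterion says that it is enough to detect the edge groups in a torsion-free nilpotent quotient. We deduce a characterization of residual torsion-free nilpotence for all finite graphs of finitely generated free groups with cyclic edge groups. We also give a non-bi-orderable amalgam of two bi-orderable groups over a relatively convex cyclic subgroup.
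\end{abstract}

\maketitle

\section{Introduction}

A group is \textit{residually torsion-free nilpotent} if each of its non-trivial elements survives in some torsion-free nilpotent quotient. Free groups have this property, by a theorem of Magnus \cite{Magnus}. Any group with this property is \textit{bi-orderable}, meaning that it has a total ordering invariant under multiplication on both sides. A bi-orderable group in turn has \textit{unique roots}: if $g^n=h^n$ for some $n\ge1$, then $g=h$.

All three properties can be lost under amalgamation, as the Klein bottle group $\langle x,y\mid x^2=y^2\rangle$ shows. The basic test case is that of the \textit{cyclically pinched} one-relator groups $F*_{u=v}F'$, where $F$ and $F'$ are finitely generated free groups and $u\in F$, $v\in F'$ are non-trivial. The problem of deciding which of these are residually torsion-free nilpotent goes back to Baumslag, who treated doubles and several other families \cite{Baumslag62,Baumslag68,Baumslag10}. Their residual $p$-finiteness and residual nilpotence were studied by Kim and McCarron \cite{KM} and by Azarov \cite{Azarov}, but the quotients obtained there need not be torsion-free.

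In the torsion-free setting, Labute \cite{Labute} gave a positive answer when $u$ lies in a term $\gamma_d(F)$ of the lower central series and is not a proper power modulo $\gamma_{d+1}(F)$. Jaikin-Zapirain \cite{Jaikin} dealt with the adjunction of roots to a free group, and Jaikin-Zapirain and Morales \cite{JM} determined when a graph of groups with cyclic edge groups is parafree. More recently, Leoni, Mart\'inez-P\'erez and Weigel \cite{LMW} treated amalgams along strictly embedded subgroups, and Sokolov \cite{Sokolov} showed that every cyclically pinched group is residually an extension of one torsion-free nilpotent group by another. Our first result settles the problem.

\begin{theorem}\label{thm:main}
For a cyclically pinched group $G=F*_{u=v}F'$ the following are equivalent.
\begin{enumerate}
\item $G$ is residually torsion-free nilpotent.
\item $G$ is bi-orderable.
\item At least one of $u\in F$ and $v\in F'$ is not a proper power.
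\end{enumerate}
\end{theorem}

For instance, the theorem applies to $\langle a,b,c,x,y\mid [a,b]^2[a,c]^2=x^2y^2\rangle$. Here Labute's hypothesis fails on both sides, and the group is not parafree because its abelianization has torsion.

Theorem \ref{thm:main} rests on a criterion in which the vertex groups need not be free and the edge groups need not be cyclic. A subgroup $C\le A$ is \textit{isolated} if $a\in C$ whenever $a\in A$ and $a^n\in C$ for some $n\ge1$.

\begin{theorem}\label{thm:edges}
Let $G$ be the fundamental group of a finite graph of finitely generated, residually torsion-free nilpotent groups. Suppose that each edge group is finitely generated, nilpotent, and isolated in the vertex groups at its ends. Then $G$ is residually torsion-free nilpotent if and only if every non-trivial element of every edge group survives in a torsion-free nilpotent quotient of $G$.
\end{theorem}

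For a tree with cyclic edge groups the last condition always holds (Corollary \ref{cor:tree}). For free vertex groups and cyclic edge groups, the isolation hypothesis can be traded for uniqueness of roots, which gives a necessary and sufficient condition for every such graph of groups (Theorem \ref{thm:free}). The proof of Theorem \ref{thm:edges} is elementary. Jaikin-Zapirain's theorem enters only when an edge group is not isolated.

\subsection*{A remark on conventions} Graphs are finite and connected, and may have loops. The trivial group counts as cyclic. For a subgroup $C$ of a given group we write $\sqrt C$ for the set of elements having a positive power in $C$. In a group with unique roots, an element that commutes with $g^n$ for some $n\ge 1$ also commutes with $g$; we use this often.

\subsection*{Organization} Section \ref{sec:background} recalls what we need about nilpotent groups and describes a way to modify homomorphisms defined on a graph of groups. Theorems \ref{thm:main} and \ref{thm:edges} are proved in Section \ref{sec:proof}. Section \ref{sec:examples} treats graphs of free groups and conjugacy pinched groups, and shows by an example that bi-orderability of the factors is not enough for a cyclic amalgam to be bi-orderable.

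\section{Background on nilpotent groups and graphs of groups}\label{sec:background}

By a \textit{unipotent group} we mean a finite-dimensional nilpotent Lie algebra over $\bQ$, made into a group by the Baker--Campbell--Hausdorff formula. Such a group is torsion-free nilpotent and has unique roots. Its Lie subalgebras are called \textit{closed subgroups}. A map between unipotent groups is \textit{polynomial} if it is polynomial in linear coordinates; multiplication and inversion are examples.

\begin{theorem}[Mal'cev, see {\cite[Chapter 6]{Segal}}]\label{thm:malcev}
Every finitely generated torsion-free nilpotent group embeds in a unipotent group. If $H$ is a finitely generated subgroup of a unipotent group, then $\sqrt H$ is a closed subgroup, and every homomorphism from $H$ to a unipotent group extends to a polynomial homomorphism on $\sqrt H$.
\end{theorem}

A homomorphism to a unipotent group will be called a \textit{unipotent representation}. A finite product of unipotent representations is again one. By Theorem \ref{thm:malcev}, a homomorphism from a finitely generated group to a torsion-free locally nilpotent group has the same kernel as some unipotent representation.

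\begin{lemma}\label{lem:section}
If $S$ is a closed subgroup of a unipotent group $U$, then there is a polynomial map $\sigma\co U\to S$ with $\sigma(xs)=\sigma(x)s$ for all $x\in U$ and $s\in S$.
\end{lemma}
\begin{proof}
We induct on the codimension of $S$, taking $\sigma$ to be the identity when $S=U$. A proper subalgebra of a nilpotent Lie algebra lies in an ideal $U'$ of codimension one. A linear form $\ell$ with kernel $U'$ vanishes on brackets, so it is a group homomorphism $U\to\bQ$. Choose $X$ with $\ell(X)=1$. Then $x\mapsto(-\ell(x)X)\cdot x$ is a polynomial map $U\to U'$ that commutes with right multiplication by $U'$. Compose it with the map $U'\to S$ given by induction.
\end{proof}

Higman \cite{Higman} used wreath products to embed amalgams of finite $p$-groups in finite $p$-groups. The following polynomial version will play the same part here.

\begin{definition}
For unipotent groups $U$ and $Z$, let $\Poly(U,Z)$ be the group of polynomial maps $U\to Z$ under pointwise multiplication. Set
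\[W(U,Z)=\Poly(U,Z)\rtimes U,\qquad\text{where }(ufu^{-1})(x)=f(xu).\]
We identify $Z$ with the subgroup of constant maps, which commutes with $U$.
\end{definition}

\begin{lemma}\label{lem:wreath}
The group $W(U,Z)$ is torsion-free and locally nilpotent.
\end{lemma}
\begin{proof}
It is an extension of torsion-free groups, so it is torsion-free. Choose a basis of $U$ adapted to the lower central series. Give weight $k$ to the coordinate dual to a basis vector in $\gamma_k(U)\smallsetminus\gamma_{k+1}(U)$. Let $R_d$ be the finite-dimensional space of polynomial functions $U\to\bQ$ of weighted degree at most $d$.

Fix $u\in U$. By the Baker--Campbell--Hausdorff formula, a coordinate of weight $k$ takes values at $xu$ and at $x$ that differ by a polynomial in $x$ of weighted degree less than $k$. Hence right translation preserves each $R_d$ and acts trivially on $R_d/R_{d-1}$.

Any finite subset of $\Poly(U,Z)$ lies in
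\[N_d=\sum_{i\ge1}\gamma_i(Z)\otimes R_{id}\]
for some $d$. Since $R_aR_b\subset R_{a+b}$, this is a finite-dimensional nilpotent Lie algebra, and so a subgroup. It is invariant under $U$, and has a finite filtration by invariant subspaces with trivial action on the quotients. The lower central series of $N_d$ therefore has a finite refinement on whose factors both $N_d$ and $U$ act trivially. As $U$ is nilpotent, so is $N_d\rtimes U$.
\end{proof}

We next fix notation for a graph of groups, following Serre \cite[Chapter I, Section 5]{Serre}. Each oriented edge $e$ has an origin $o(e)$ and a reverse $\bar e\ne e$. The data are vertex groups $G_v$, edge groups $C_e\le G_{o(e)}$, and isomorphisms $\phi_e\co C_{\bar e}\to C_e$ with $\phi_{\bar e}=\phi_e^{-1}$. Let $\Pi$ be the group generated by the groups $G_v$ and letters $t_e$, subject to
\[t_{\bar e}=t_e^{-1},\qquad t_ect_e^{-1}=\phi_e(c)\quad(c\in C_{\bar e}).\]
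The fundamental group $G$ is the quotient of $\Pi$ by the letters $t_e$ of a maximal tree, and it contains each $G_v$. The quotient map restricts to an isomorphism $G_0\to G$, where $G_0\le\Pi$ consists of the products
\begin{equation}\label{eq:word}
g=a_0t_{e_1}a_1\cdots t_{e_n}a_n
\end{equation}
in which $e_1,\dots,e_n$ is a closed path at a fixed base vertex and $a_i$ lies in the group of the $i$th vertex of the path.

\begin{proposition}\label{prop:twist}
Let $\pi\co\Pi\to U$ and $p_v\co G_v\to Z$, one for each vertex $v$, be unipotent representations. Suppose that for each oriented edge $e$ we are given $f_e\in\Poly(U,Z)$ with
\begin{equation}\label{eq:cocycle}
f_e(x)\,f_e(x\pi(c))^{-1}=p_{o(e)}(c)\qquad(x\in U,\ c\in C_e).
\end{equation}
Then there is a homomorphism $\pi'\co\Pi\to W(U,Z)$ given by
\[\pi'(a)=p_v(a)\pi(a)\quad(a\in G_v),\qquad \pi'(t_e)=f_e\,\pi(t_e)\,f_{\bar e}^{-1}.\]
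\end{proposition}
\begin{proof}
The first formula is a homomorphism on $G_v$ because $Z$ commutes with $U$, and the second gives $\pi'(t_{\bar e})=\pi'(t_e)^{-1}$. Equation \eqref{eq:cocycle} says that $\pi'(c)=f_e\pi(c)f_e^{-1}$ for $c\in C_e$. So for $c\in C_{\bar e}$ we have
\[\pi'(t_e)\pi'(c)\pi'(t_e)^{-1}=f_e\,\pi(t_ect_e^{-1})\,f_e^{-1}=\pi'(\phi_e(c)).\qedhere\]
\end{proof}

Finally we state the result on roots. Jaikin-Zapirain proved that free $\bQ$-groups are residually torsion-free nilpotent. Baumslag's construction of these groups by successive adjunction of roots \cite{Baumslag60} shows that they contain the groups below.

\begin{theorem}[Jaikin-Zapirain \cite{Jaikin}]\label{thm:roots}
Let $M_1,\dots,M_k$ be pairwise non-conjugate maximal cyclic subgroups of a finitely generated free group $F$, and let $Z_i$ be an infinite cyclic group containing $M_i$. The group obtained from $F$ by amalgamating each $Z_i$ along $M_i$ is residually torsion-free nilpotent.
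\end{theorem}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Two applications of Proposition \ref{prop:twist}}

In this subsection and the next the vertex groups are finitely generated. Then $\Pi$ is finitely generated, so by Lemma \ref{lem:wreath} the homomorphisms of Proposition \ref{prop:twist} may be treated as unipotent representations.

The first application is a polynomial form of Shapiro's lemma. It shows that a representation of a vertex group is dominated by one of $\Pi$ as soon as this is true on the adjacent edge groups.

\begin{lemma}\label{lem:vertex}
Let $p\co G_v\to Z$ and $\pi\co\Pi\to U$ be unipotent representations such that $C_e\cap\ker\pi\subset\ker p$ whenever $o(e)=v$. Then $\Pi$ has a unipotent representation $\pi'$ with $G_v\cap\ker\pi'\subset\ker p$.
\end{lemma}
\begin{proof}
Take $p_v=p$, and let $p_w$ be trivial for $w\ne v$. If $o(e)\ne v$, take $f_e=1$.

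Suppose that $o(e)=v$. By hypothesis there is a homomorphism $\theta\co\pi(C_e)\to Z$ with $\theta(\pi(c))=p(c)$. The group $\pi(C_e)$ is finitely generated, since it lies in the finitely generated nilpotent group $\pi(\Pi)$. So $\theta$ extends to a polynomial homomorphism on the closed subgroup $S=\sqrt{\pi(C_e)}$. With $\sigma\co U\to S$ as in Lemma \ref{lem:section}, put
\[f_e(x)=\theta(\sigma(x))^{-1}.\]
Then $f_e(xs)=\theta(s)^{-1}f_e(x)$ for $s\in S$, and \eqref{eq:cocycle} follows.

Proposition \ref{prop:twist} now gives $\pi'$. For $a\in G_v$, the element $p(a)\pi(a)$ is trivial only if $p(a)$ is trivial.
\end{proof}

The second application detects elements that lie in no vertex group. It is related to Bergman's treatment of doubles \cite{Bergman}, with polynomial interpolation on a coset space in place of an ordering of the cosets.

\begin{lemma}\label{lem:word}
Let $g$ be as in \eqref{eq:word}, with $n\ge1$. Let $\pi\co\Pi\to U$ be a unipotent representation, and write $S_e=\sqrt{\pi(C_e)}$. Suppose that $\pi(a_i)\notin S_{\bar e_i}$ whenever $1\le i<n$ and $e_{i+1}=\bar e_i$. Then $g$ survives in a unipotent representation of $\Pi$.
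\end{lemma}
\begin{proof}
Put $x_i=\pi(a_0t_{e_1}\cdots t_{e_{i-1}}a_{i-1})$ and $y_i=x_i\pi(t_{e_i})$, so that $x_{i+1}=y_i\pi(a_i)$. In the free group on the set of pairs $(e,xS_e)$, where $e$ is an oriented edge and $x\in U$, consider the word
\[w=\prod_{i=1}^n(e_i,x_iS_{e_i})\,(\bar e_i,y_iS_{\bar e_i})^{-1}.\]
The two letters in the $i$th factor do not cancel, since $e_i\ne\bar e_i$. Cancellation between the $i$th factor and the next would require $e_{i+1}=\bar e_i$ and $\pi(a_i)=y_i^{-1}x_{i+1}\in S_{\bar e_i}$, which is excluded. Thus $w\neq1$. By Magnus' theorem we can assign elements of some unipotent group $Z$ to the finitely many letters of $w$ so that the value of $w$ is non-trivial.

For each $e$, let $\sigma_e\co U\to S_e$ be as in Lemma \ref{lem:section}, and put $\tau_e(x)=x\sigma_e(x)^{-1}$. This polynomial map is constant on each coset $xS_e$ and takes its value in that coset, so it distinguishes cosets. By Lagrange interpolation there is a polynomial map $h_e\co U\to Z$ such that $h_e(\tau_e(x))$ is the element assigned to $(e,xS_e)$, for every such letter occurring in $w$.

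The maps $f_e=h_e\circ\tau_e$ satisfy \eqref{eq:cocycle} with every $p_v$ trivial. For the resulting homomorphism we have $\pi'(g)=\Phi\,\pi(g)$, where $\Phi\in\Poly(U,Z)$ and
\[\Phi(1)=\prod_{i=1}^nf_{e_i}(x_i)f_{\bar e_i}(y_i)^{-1}.\]
This is the value of $w$. Hence $\pi'(g)\ne1$.
\end{proof}

\subsection{A generalization and proof of Theorem \ref{thm:edges}}

Combining the two lemmas gives a criterion for arbitrary edge groups.

\begin{theorem}\label{thm:general}
Let $G$ be the fundamental group of a graph of finitely generated, residually torsion-free nilpotent groups. Suppose that the following hold for every oriented edge $e$.
\begin{enumerate}
\item[(a)] For each $a\in G_{o(e)}\smallsetminus C_e$, there is a unipotent representation $p$ of $G_{o(e)}$ with $p(a)\notin\sqrt{p(C_e)}$.
\item[(b)] For each unipotent representation $p$ of $G_{o(e)}$, there is a unipotent representation $\pi$ of $G$ with $C_e\cap\ker\pi\subset\ker p$.
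\end{enumerate}
Then $G$ is residually torsion-free nilpotent.
\end{theorem}
\begin{proof}
Let $p$ be a unipotent representation of a vertex group $G_v$. Take the product of the representations that (b) provides for the edges at $v$, and pull it back to $\Pi$. By Lemma \ref{lem:vertex}, there is a unipotent representation $\pi$ of $\Pi$ with $G_v\cap\ker\pi\subset\ker p$. We say that such a $\pi$ \textit{dominates} $p$.

Let $1\ne g\in G_0$, and write $g$ in the form \eqref{eq:word} with $n$ minimal. If $n=0$, then $g$ survives in a unipotent representation of a vertex group, and so in any representation dominating it.

Suppose that $n\ge1$. For each $i$ with $e_{i+1}=\bar e_i$, minimality gives $a_i\notin C_{\bar e_i}$. By (a), choose $p_i$ with $p_i(a_i)\notin\sqrt{p_i(C_{\bar e_i})}$. Taking a product, choose $\pi$ dominating every $p_i$. If $\pi(a_i)^k=\pi(c)$ with $k\ge1$ and $c\in C_{\bar e_i}$, then $p_i(a_i)^k=p_i(c)$, contrary to the choice of $p_i$. So Lemma \ref{lem:word} applies, and $g$ survives in a unipotent representation. Since $G_0\cong G$, we are done.
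\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edges}]
The condition is clearly necessary, so assume that it holds. Choose a unipotent representation $\pi$ of $G$ that maximizes the sum of the Hirsch lengths of the groups $\pi(C_e)$. Then $\pi$ is injective on every edge group. Indeed, if it killed some $1\ne c\in C_e$, then its product with a representation in which $c$ survives would have a larger sum. This gives (b) of Theorem \ref{thm:general}.

To check (a), let $a\in G_{o(e)}\smallsetminus C_e$. If $\pi(a)\notin\sqrt{\pi(C_e)}$, take $p$ to be the restriction of $\pi$. Otherwise $\pi(a)^k=\pi(c)$ for some $k\ge1$ and $c\in C_e$. As $C_e$ is isolated, $a^k\ne c$. Choose a unipotent representation $q$ of $G_{o(e)}$ with $q(a^k)\ne q(c)$, and let $p=(\pi,q)$.

Suppose that $p(a)^m=p(c')$ with $m\ge1$ and $c'\in C_e$. Then $\pi(c')^k=\pi(a)^{mk}=\pi(c)^m$, so $(c')^k=c^m$. It follows that $p(a^k)^m=p(c)^m$. Uniqueness of roots gives $p(a^k)=p(c)$, a contradiction. Thus (a) holds.
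\end{proof}

Neither hypothesis on the edge groups can be omitted. In $\langle x,y\mid x^2=y^2\rangle$ the edge group survives in the abelianization but is not isolated. In $\langle x,y,t\mid txt^{-1}=[x,y]\rangle$ it is isolated but dies in every nilpotent quotient.

\subsection{Cyclic edge groups}

Suppose that an element $c$ survives in a finitely generated torsion-free nilpotent quotient. Then it also has a non-trivial \emph{central} image in such a quotient. To see this, factor out the last term of the upper central series that does not contain $c$; the result is again torsion-free.

\begin{lemma}\label{lem:central}
Let $A$ and $B$ be finitely generated and residually torsion-free nilpotent, with a common infinite cyclic subgroup $\langle c\rangle$. Then $c$ survives in a torsion-free nilpotent quotient of $A*_{\langle c\rangle}B$.
\end{lemma}
\begin{proof}
Choose torsion-free nilpotent quotients $\bar A$ and $\bar B$ in which $c$ is non-trivial and central. The amalgam maps onto the nilpotent group $(\bar A\times\bar B)/\langle(c,c^{-1})\rangle$, where the image of $c$ has infinite order. Now factor out the torsion subgroup.
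\end{proof}

\begin{corollary}\label{cor:tree}
Let $G$ be the fundamental group of a tree of finitely generated, residually torsion-free nilpotent groups, with cyclic edge groups that are isolated in the adjacent vertex groups. Then $G$ is residually torsion-free nilpotent.
\end{corollary}
\begin{proof}
We induct on the number of edges. Each edge splits $G$ as an amalgam of the groups of two smaller trees. By induction and Lemma \ref{lem:central}, a generator of its edge group, if non-trivial, survives in a torsion-free nilpotent quotient of $G$. So do its non-trivial powers, and Theorem \ref{thm:edges} applies.
\end{proof}

This already covers the case of Theorem \ref{thm:main} in which neither word is a proper power. For the remaining case we need one more observation.

\begin{lemma}\label{lem:isolated}
Let $\langle u\rangle$ be a maximal cyclic subgroup of a free group $F$, let $n\ge2$, and put $H=F*_{u=z^n}\langle z\rangle$. Then $\langle z\rangle$ is isolated in $H$. So is every maximal cyclic subgroup $\langle y\rangle$ of $F$ that is not conjugate in $F$ to $\langle u\rangle$.
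\end{lemma}
\begin{proof}
The group $H$ is torsion-free. Consider its Bass--Serre tree. Distinct maximal cyclic subgroups of $F$ meet trivially, and each is its own normalizer. So the fixed set of a non-trivial power of $u$ is the star of $n$ edges about the vertex stabilized by $\langle z\rangle$. The fixed set of a non-trivial power of $y$ is the single vertex stabilized by $F$.

An element preserves the fixed set of each of its powers. If $g\neq1$ has a positive power in $\langle z\rangle$, then it has one in $\langle u\rangle$. It therefore preserves the star, fixes its centre, and lies in $\langle z\rangle$. If $g\ne1$ has a positive power in $\langle y\rangle$, then it lies in $F$, and hence in $\langle y\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have noted that (1) implies (2). Suppose that (3) fails, say $u=x^m$ and $v=y^n$ with $m,n\ge2$. Then $x$ commutes with $y^n$, but by the normal form theorem it does not commute with $y$. So $G$ does not have unique roots, and (2) fails.

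Now assume (3). We may suppose that $u$ is not a proper power. Write $v=y^n$, where $n\geq1$ and $y$ is not a proper power in $F'$. Put $H=F*_{u=z^n}\langle z\rangle$, so that $H=F$ when $n=1$. Then $G\cong H*_{z=y}F'$. By Theorem \ref{thm:roots}, $H$ is residually torsion-free nilpotent. The subgroup $\langle z\rangle$ is isolated in $H$ by Lemma \ref{lem:isolated}, and $\langle y\rangle$ is isolated in $F'$. Corollary \ref{cor:tree} gives (1).
\end{proof}

\section{Consequences and an example}\label{sec:examples}

\subsection{Graphs of free groups}

The requirement that an edge group survive in a nilpotent quotient also appears in the parafreeness criterion of \cite{JM}. For residual torsion-free nilpotence, the only other obstruction is the failure of unique roots.

\begin{theorem}\label{thm:free}
Let $G$ be the fundamental group of a graph of finitely generated free groups with cyclic edge groups. Then $G$ is residually torsion-free nilpotent if and only if it has unique roots and every non-trivial edge group has non-trivial image in a torsion-free nilpotent quotient of $G$.

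If the graph is a tree, then for $G$ the properties of being residually torsion-free nilpotent, being bi-orderable, and having unique roots are equivalent.
\end{theorem}
\begin{proof}
The two conditions are necessary. Assume that they hold, and fix a unipotent representation $\pi$ of $G$ that is injective on all edge groups. We will embed $G$ in a graph of groups with isolated edge groups.

Let $C_e\ne1$. Since $G$ has unique roots, the elements of $\sqrt{C_e}\subset G$ commute with one another. So $\sqrt{C_e}$ is a torsion-free abelian group of rank one. It embeds in the finitely generated nilpotent group $\pi(G)$, and is therefore cyclic.

For a vertex $v$, let $M_1,\dots,M_k$ represent the conjugacy classes of those maximal cyclic subgroups of $G_v$ that contain a non-trivial edge group at $v$. Each $Z_i=\sqrt{M_i}\le G$ is conjugate to some $\sqrt{C_e}$, so it is cyclic. Let $G_v'$ be the abstract group obtained from $G_v$ by amalgamating a copy of each $Z_i$ along $M_i$. It is residually torsion-free nilpotent by Theorem \ref{thm:roots}. The inclusions of $G_v$ and the $Z_i$ in $G$ define a homomorphism $\psi_v\co G_v'\to G$.

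If $o(e)=v$ and $1\ne C_e\le bM_ib^{-1}$ with $b\in G_v$, put $C_e'=bZ_ib^{-1}\le G_v'$. If $C_e=1$, put $C_e'=1$. In both cases $C_e'$ contains $C_e$, and $\psi_v$ maps $C'_e$ isomorphically onto $\sqrt{C_e}$.

The subgroup $C_e'$ is isolated in $G'_v$. For if $g^m\in C_e'$ with $m\ge1$, then $\psi_v(g)\in\sqrt{C_e}$, so $\psi_v(g)=\psi_v(c)$ for some $c\in C_e'$. Injectivity of $\psi_v$ on $C_e'$ gives $g^m=c^m$, and uniqueness of roots in $G_v'$ gives $g=c$.

Conjugation by $t_e$ in $G$ carries $\sqrt{C_{\bar e}}$ to $\sqrt{C_e}$. It therefore induces an isomorphism $C_{\bar e}'\to C_e'$ extending $\phi_e$. We obtain a new graph of groups on the same graph, with fundamental group $G'$. The inclusions $G_v\le G_v'$ and the maps $\psi_v$ induce homomorphisms $G\to G'$ and $\psi\co G'\to G$, whose composite is the identity of $G$. The representation $\pi\circ\psi$ is injective on every $C_e'$. By Theorem \ref{thm:edges}, $G'$ is residually torsion-free nilpotent, and so is its subgroup $G$.

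Finally, suppose that the graph is a tree and that $G$ has unique roots. The groups of its proper subtrees have unique roots, so by induction they are residually torsion-free nilpotent. Lemma \ref{lem:central} then shows that every non-trivial edge group survives, and the first part applies.
\end{proof}

\subsection{Conjugacy pinched groups}

For an HNN extension of a free group, the criterion can be expressed without reference to the stable letter.

\begin{proposition}
Let $u$ and $v$ be non-trivial elements of a finitely generated free group $F$. The group $G=\langle F,t\mid tut^{-1}=v\rangle$ is residually torsion-free nilpotent if and only if
\begin{enumerate}
\item at least one of $u$ and $v$ is not a proper power in $F$, and
\item $u$ survives in a torsion-free nilpotent quotient of $\langle F\mid u=v\rangle$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $u=x^m$ and $v=y^n$ with $m,n\ge2$. Then $txt^{-1}$ commutes with $y^n$, but by Britton's lemma it does not commute with $y$. So (1) is necessary. If $u$ survives in a torsion-free nilpotent quotient of $G$, we may take its image to be central. Then $u$ and $v$ have the same image, so (2) is necessary.

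Conversely, assume (1) and (2). By symmetry we may suppose that $u$ is not a proper power. Write $v=y^n$ with $n\ge1$ and $y$ not a proper power. Choose a quotient as in (2) in which $u$ is central. Sending $t$ to $1$ makes it a quotient of $G$.

If $n=1$, Theorem \ref{thm:edges} applies directly. If $n\ge2$, then $y$ is not conjugate to $u^{\pm1}$, for otherwise $u=u^{\pm n}$ in our quotient. With $H=F*_{u=z^n}\langle z\rangle$ we have $G\cong\langle H,t\mid tzt^{-1}=y\rangle$. Theorem \ref{thm:roots} and Lemma \ref{lem:isolated} allow us to apply Theorem \ref{thm:edges} to this splitting.
\end{proof}

\subsection{Bi-orderable factors}

A subgroup $C\le A$ is \textit{left relatively convex} if the set $A/C$ has an $A$-invariant total ordering \cite{ADS}. Such a subgroup is isolated. The relation is transitive, as one sees by ordering cosets lexicographically.

Bergman \cite{Bergman} proved that, for a bi-orderable group $A$, the double $A*_CA$ is bi-orderable exactly when $C$ is left relatively convex. For unequal factors he obtained partial results; see also \cite[Problem 3.2]{BGKM}. Bludov and Glass \cite{BG} proved that an amalgam of left-orderable groups over a cyclic subgroup is always left-orderable. In view of these results and Corollary \ref{cor:tree}, one might expect matching orderings and relative convexity to suffice for bi-orderability, at least when $C$ is cyclic. They do not.

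\begin{theorem}\label{thm:example}
There are finitely generated solvable bi-orderable groups $A$ and $A'$, with a common infinite cyclic subgroup $C$ that is left relatively convex in both, such that $A*_CA'$ is not bi-orderable.
\end{theorem}

The orderings of $A$ and $A'$ agree on $C$ after reversing one of them if necessary, and both doubles are bi-orderable. The construction builds on Bludov's discovery that a centre-by-metabelian bi-orderable group need not embed in a divisible one \cite{Bludov}. Each of our factors will forbid a root that the other nearly contains.

Fix coprime integers $p,q\ge2$. Let $\Lambda$ be the free abelian group on $x,a,b$, and set
\[L_1=\langle x^pa^{-q}\rangle,\qquad L_2=\langle x^pb^{-q}\rangle,\qquad L=L_1L_2.\]
The groups $\Lambda/L_1$ and $\Lambda/L_2$ are torsion-free, and $a^{-1}b\notin L$.

Let $N$ be generated by a central element $z$ of infinite order, commuting elements $v_i$ for $i\in\Lambda/L_1$, and commuting elements $w_j$ for $j\in\Lambda/L_2$. The remaining relations are $[v_i,w_j]=z$ if $i$ and $j$ have the same image in $\Lambda/L$, and $[v_i,w_j]=1$ otherwise. Thus $N$ is a central extension by $\langle z\rangle$ of the free abelian group on the $v_i$ and $w_j$. The group $\Lambda$ acts on $N$ by translating indices and fixing $z$. Put $H=N\rtimes\Lambda$, $v=v_{L_1}$ and $w=w_{L_2}$.

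Translation-invariant orderings of the two index sets give a $\Lambda$-invariant lexicographic ordering of $N/\langle z\rangle$. So $H/\langle z\rangle$ and $H$ are bi-orderable. The left $H$-module $M=\bZ H/(z-2)$ is a direct sum of copies of $\bZ[\frac12]$ indexed by $H/\langle z\rangle$, and ordering its elements by their leading coefficients is $H$-invariant. Hence
\[A(p,q)=M\rtimes H\]
is bi-orderable. It is solvable, and is generated by $x,a,b,v,w$ and the class $u\in M$ of $1\in\bZ H$. In multiplicative notation, $zuz^{-1}=u^2$. Let $\gamma=ux^p$.

\begin{lemma}\label{lem:convex}
The subgroup $\langle\gamma\rangle$ is left relatively convex in $A(p,q)$.
\end{lemma}
\begin{proof}
The subgroup $N\langle x\rangle$ is normal in $H$, with quotient $\bZ^2$. The coset space $N\langle x\rangle/\langle x\rangle$ is a copy of $N$, on which $N$ acts by left multiplication and $x$ by conjugation. Both actions preserve the ordering that $N$ inherits from $H$. Thus $\langle x\rangle$ is left relatively convex in $H$, and so $B=M\rtimes\langle x\rangle$ is left relatively convex in $A(p,q)$.

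Writing $M$ additively, let $B$ act on the ordered set $M$ by
\[(mx^k)\cdot y=(1-x^p)m+x^ky.\]
This action preserves the ordering, and $\gamma$ fixes $u$. It suffices to show that the stabilizer of $u$ is $\langle\gamma\rangle$.

Since $\langle x,z\rangle\cong\bZ^2$, the module $M$ is free over $\bZ[\frac12][x^{\pm1}]$, with a basis containing $u$. If $mx^k$ fixes $u$, then $(1-x^p)m=(1-x^k)u$. So $1-x^p$ divides $1-x^k$, and $p$ divides $k$. After multiplying by a power of $\gamma$ we may assume that $k=0$, and then $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $A=A(p,q)$ and $A'=A(q,p)$, marking elements of $A'$ with primes. Let $G=A*_{\gamma=\gamma'}A'$. By Lemma \ref{lem:convex}, it remains to show that $G$ is not bi-orderable. Suppose that it has a bi-ordering. Write $|g|=\max\{g,g^{-1}\}$, and write $g\ll h$ if $|g|^n<|h|$ for all $n\ge1$.

First, $u\ll z$. For if $|z|\le|u|^n$, then
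\[|u|^{2k}=z|u|^kz^{-1}\le|u|^{k+2n}\]
for all $k\geq 1$, which is false for $k>2n$. Likewise $u'\ll z'$. Exchanging $p$ and $q$ if necessary, we may assume that $|z'|\le|z|$.

The set $D=\{g\in G\mid g\ll z\}$ is a convex subgroup that contains $u$ and $u'$ but not $z$. It is normalized by $H$, because $H$ centralizes $z$. From $\gamma=\gamma'$ we obtain
\[(x')^q=(u')^{-1}u\,x^p,\]
so $(x')^q$ normalizes $D$. Conjugates of $D$ are convex, and hence totally ordered by inclusion. It follows that $x'$ itself normalizes $D$.

The quotient $N_G(D)/D$ is bi-ordered, so it has unique roots. In this quotient $z\ne1$, and the image $r$ of $x'$ satisfies $r^q=x^p$. Consequently $r$ commutes with $a$, $b$ and $z$. The element $(a^{-1}r)^q=x^pa^{-q}$ commutes with $v$, so $a^{-1}r$ does too. Thus $rvr^{-1}=ava^{-1}$, and in the same way $rwr^{-1}=bwb^{-1}$. Therefore
\[z=r[v,w]r^{-1}=[v_{aL_1},w_{bL_2}]=1,\]
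where the last equality holds because $a^{-1}b\notin L$. This is a contradiction.
\end{proof}

\end{document}
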